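\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Etr}{E_{\mathrm{tr}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Reliability Function of Variable-Length Codes\\ with Noisy Output Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoder that sees the channel outputs only through noise has to track the
time at which the decoder stops. Niesen and Tchamkerten studied this tracking
problem for a given decoder. We optimize over all variable-length codes,
measuring delay by the later of the two stopping times and counting a premature
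stop of the encoder as an error.

For an arbitrary discrete memoryless channel with uncoded feedback, let
$\sigma^2$ be the conditional variance of the information density given the
input and the feedback. Whenever $\sigma^2>0$, we determine the reliability
function exactly at all rates between an explicit critical rate and the capacity
$C$. It is a sphere-packing exponent in which only those changes of the channel
are allowed that the encoder cannot detect. Near capacity it behaves like
$(C-R)^2/2\sigma^2$, whereas noiseless feedback gives a linear law. We also show
that, at expected delay $N$ and fixed error probability $\varepsilon$, the
largest logarithmic code size is
$NC/(1-\varepsilon)-\sigma\sqrt{N\log N/(1-\varepsilon)}+o(\sqrt{N\log N})$.
\end{abstract}

\begin{IEEEkeywords}
Noisy feedback, reliability function, sphere-packing bound, synchronization,
tracking stopping times, variable-length coding
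\end{IEEEkeywords}

\section{Problem Statement}
\label{sec:intro}

A memoryless channel $W(y,z|x)$ on finite alphabets $\mc{X},\mc{Y},\mc{Z}$
responds to each input $X_i$ by giving $Y_i$ to the decoder and $Z_i$ to the
encoder. In the main case of interest, $Z_i$ is the output of a second channel
whose input is $Y_i$. We assume that every $y$ can occur and that the forward
channel $W(y|x)$ has capacity $C>0$. Logarithms are natural.

The message $\Theta$ is uniform on $\{1,\ldots,M\}$. Both terminals know a random
variable $U$ that is independent of $\Theta$. A \emph{code} consists of
\begin{itemize}
\item inputs $X_i=f_i(\Theta,U,Z^{i-1})$;
\item a stopping time (s.t.) $T\geq0$ with respect to $(\Theta,U,Z^i)$, at which
the encoder stops;
\item a s.t. $S\geq0$ with respect to $(U,Y^i)$, and a decision $\hat\Theta$ that
is a function of $(U,Y^S)$.
\end{itemize}
An \emph{error} occurs if $\hat\Theta\neq\Theta$ or $T<S$. The \emph{delay} is
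$\E\max\{S,T\}$.\footnote{The maps $f_i$ are defined for all $i$, but the inputs
after time $T$ play no role. Our converses use only the bound on $\E T$, and our
codes work whatever enters the channel after time $T$.}
Among codes of delay at most $N$, let $\varepsilon^*(N,M)$ be the infimum of the
error probability with $M$ messages, and let $M^*(N,\varepsilon)$ be the largest
number of messages with error probability at most $\varepsilon$. Write
$\underline{E}(R)$ and $\overline{E}(R)$ for the lower and upper limits of
\begin{equation*}
-\frac1N\log\varepsilon^*\big(N,\lceil e^{NR}\rceil\big)
\end{equation*}
as $N\to\infty$. When they agree, their value is the \emph{reliability function}
$E(R)$.

This way of accounting for delay was proposed by Niesen and Tchamkerten
\cite[Example 2]{NT}. They set the coding problem aside and asked how well $T$
can track a given $S$. Here the code and both stopping times are free. The
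following examples place the problem among known results.

\begin{example}{\bf No Feedback and Noiseless Feedback}

For block codes without feedback, the reliability function equals the
sphere-packing exponent above the critical rate \cite{SGB,Ga}, and it is quadratic
in $C-R$ near capacity. If $Z=Y$, the encoder can take $T=S$, and Burnashev
\cite{Bu} showed that $E(R)=C_1(1-R/C)$, where $C_1$ is the largest divergence
between two rows of the channel. Forney's scheme \cite{Fo} already achieves an
exponent of at least $C-R$, and needs only that the encoder learn $S$. Polyanskiy,
Poor, and Verd\'u \cite{PPV} showed, under either assumption, that
$\log M^*(N,\varepsilon)=NC/(1-\varepsilon)+O(\log N)$; see \cite{Ya} for the
logarithmic term.
\end{example}

\begin{example}{\bf Noisy Output Feedback}

Let both links be binary symmetric. For block codes, Burnashev and Yamamoto
\cite{BY} proved that a sufficiently clean feedback link improves the exponent
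below the critical rate. Above that rate block codes gain nothing, even from
noiseless feedback \cite{Do}. Kim, Lapidoth, and Weissman \cite{KLW} gave bounds
for the Gaussian channel with noisy output feedback. We know of no earlier result
that determines an exponent at positive rates in a case where noisy output
feedback changes it.
\end{example}

\begin{example}{\bf Coded Feedback}
\label{eg:coded}

If the decoder may choose what enters the feedback link, it can announce $S$.
Draper and Sahai \cite{DS} achieve at least Forney's exponent in this way, using
an anytime code to keep a stream of messages synchronized. Sahai \cite{Sa} obtains
optimal fixed-delay exponents for erasure links at high rates. Finite-length
bounds for noisy acknowledgments are given in \cite{ODDS,Os}. Coded feedback is
outside our model.
\end{example}

Our main result is that, unless the feedback reveals the information density
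completely, there is an explicit $R_*<C$ such that
\begin{equation}
\label{eq:main}
E(R)=\max_{P}\ \min_{\substack{V:\ I(P,V)\leq R\\ V(z|x)=W(z|x)}}D(V\Vert W|P)
\qquad\text{for } R_*<R<C.
\end{equation}
Here $P$ is an input distribution, $V(y,z|x)$ is a channel, and $I(P,V)$ is the
mutual information between $X$ and $Y$. The second constraint says that the
encoder cannot tell $V$ from $W$. If $Z$ is constant, the constraint is void,
$R_*$ is the classical critical rate, and \eqref{eq:main} is the classical
formula. The result holds for asymmetric channels and for encoders that adapt
their inputs to the feedback in any way.

Achievability is the delicate direction. An encoder that decides to continue has
to tell the decoder so over the noisy channel. A control phase would cost rate,
and so would a confidence margin at the decoder, and either would lower the
exponent. We avoid both by letting the encoder abandon its codeword in mid-block,
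at the first passage of a random walk computed from the feedback.

Section~\ref{sec:exponent} studies the right-hand side of \eqref{eq:main}.
Section~\ref{sec:reliability} proves \eqref{eq:main} and evaluates it for binary
symmetric and erasure links. Section~\ref{sec:fixed} finds the second-order term
of $\log M^*(N,\varepsilon)$.

\section{The Tracking Exponent}
\label{sec:exponent}

Let $\mc{V}$ be the set of channels $V(y,z|x)$ that vanish wherever $W$ does and
satisfy $V(z|x)=W(z|x)$ for all $x,z$. Define the \emph{tracking exponent} and its
Lagrangian form by
\begin{align*}
\Etr(R)&\defeq\sup_P\ \min_{V\in\mc{V}:\,I(P,V)\leq R}D(V\Vert W|P),\\
F(\rho)&\defeq\max_P\ \min_{V\in\mc{V}}\big(D(V\Vert W|P)+\rho I(P,V)\big),
\qquad\rho\geq0,
\end{align*}
where an empty minimum is infinite. The set $\mc{V}$ is compact and convex, and
both $D(V\Vert W|P)$ and $I(P,V)$ are continuous and convex in $V$. The minimax
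theorem therefore gives
\begin{equation}
\label{eq:lagrange}
\Etr(R)=\sup_{\rho\geq0}\big(F(\rho)-\rho R\big).
\end{equation}
From its definition, $F$ is continuous and nondecreasing, $F(\rho)/\rho$ is
nonincreasing, and $F(\rho)\leq\rho C$.

For a nonnegative matrix $K(y|x)$ put
\begin{equation*}
\Gamma(\rho,P,K)\defeq-\log\sum_y\Big(\sum_xP(x)K(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}.
\end{equation*}
Gallager's function $E_0(\rho)$ is the maximum of $\Gamma$ over $P$ when $K$ is
the forward channel. Call a function $\mu(x,z)$ \emph{centered} if
$\sum_zW(z|x)\mu(x,z)=0$ for every $x$, and set
\begin{equation*}
W_\mu(y|x)\defeq\sum_zW(y,z|x)e^{\mu(x,z)}.
\end{equation*}
The next lemma is proved in Appendix~\ref{app:dual}.

\begin{lemma}
\label{lem:dual}
For $\rho>0$,
\begin{equation*}
F(\rho)=\sup_{\mu\ \mathrm{centered}}\ \max_P\ \Gamma(\rho,P,W_\mu).
\end{equation*}
\end{lemma}

We turn to small $\rho$. Let $Q^*$ be the capacity-achieving output distribution.
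It is unique and positive, and $D(W(\cdot|x)\Vert Q^*)\leq C$ for all $x$, with
equality on the support of every capacity-achieving input \cite[Section 4.5]{Ga}.
Put $\imath(x,y)\defeq\log(W(y|x)/Q^*(y))$. Let $j(x,z)$ and $v(x,z)$ be the mean
and the variance of $\imath(x,Y)$ when $Y$ has law $W(y|x,z)$. The \emph{hidden
dispersion} is
\begin{equation*}
\sigma^2\defeq\min_{P:\,I(P,W)=C}\sigma^2(P),
\qquad
\sigma^2(P)\defeq\sum_{x,z}P(x)W(z|x)v(x,z).
\end{equation*}
It is zero if $Z=Y$, and it is the usual channel dispersion if $Z$ is constant.

\begin{lemma}
\label{lem:small}
As $\rho\to0$, $F(\rho)=\rho C-\frac12\rho^2\sigma^2+o(\rho^2)$.
\end{lemma}
\begin{proof}
Write $\E_V\imath$ for the mean of $\imath(X,Y)$ under $P\times V$. By the Gibbs
variational principle,
\begin{align*}
\psi(\rho,P)&\defeq\min_{V\in\mc{V}}\big(D(V\Vert W|P)+\rho\,\E_V\imath\big)\\
&=-\sum_{x,z}P(x)W(z|x)\log\sum_yW(y|x,z)e^{-\rho\imath(x,y)}\\
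&=\rho\,\E_W\imath-\tfrac12\rho^2\sigma^2(P)+O(\rho^3)
\end{align*}
uniformly in $P$. The minimum is attained by
$V_\rho(y|x,z)\propto W(y|x,z)e^{-\rho\imath(x,y)}$. With $PV$ denoting the law of
$Y$, we also have
\begin{equation}
\label{eq:identity}
I(P,V)=\E_V\imath+D(V_{Y|X}\Vert W_{Y|X}|P)-D(PV\Vert Q^*).
\end{equation}
If $P$ achieves capacity, then $PW=Q^*$, and data processing in
\eqref{eq:identity} gives $I(P,V)\geq\E_V\imath$. Hence $F(\rho)\geq\psi(\rho,P)$,
which yields the lower bound.

For the upper bound, let $P_\rho$ attain $F(\rho)$ and take $V=V_\rho$. The middle
term of \eqref{eq:identity} is then $O(\rho^2)$, so
\begin{equation*}
F(\rho)\leq\psi(\rho,P_\rho)+O(\rho^3)
\leq\rho C-\tfrac12\rho^2\sigma^2(P_\rho)+O(\rho^3).
\end{equation*}
Since $\rho I(P_\rho,W)\geq F(\rho)\geq\rho C-O(\rho^2)$, every limit point of
$P_\rho$ achieves capacity. Thus $\sigma^2(P_\rho)\geq\sigma^2-o(1)$.
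\end{proof}

We can now define the critical rate. Let
\begin{equation}
\label{eq:rhostar}
\rho_*\defeq\max\{\rho\in(0,1]:F(\rho)\leq E_0(1/\rho)\}.
\end{equation}
By monotonicity, the inequality in \eqref{eq:rhostar} holds for all
$\rho\in(0,\rho_*]$. Moreover $\rho_*\geq E_0(1)/C>0$, because
$F(\rho)\leq\rho C$ and $E_0(1/\rho)\geq E_0(1)$. Let $R_*$ be the infimum of the
rates $R>0$ at which the supremum in \eqref{eq:lagrange} is attained in
$[0,\rho_*]$. If $Z$ is constant, then $F=E_0$, so $\rho_*=1$ and $R_*$ is the
classical critical rate.

\section{The Reliability Function}
\label{sec:reliability}

\begin{theorem}
\label{thm:main}
For every channel and all $0<R'<R<C$,
\begin{equation}
\label{eq:bounds}
\max_{0\leq\rho\leq\rho_*}\big(F(\rho)-\rho R\big)
\leq\underline{E}(R)\leq\overline{E}(R)\leq\Etr(R').
\end{equation}
If $\sigma^2>0$, then $R_*<C$, and
\begin{equation*}
E(R)=\Etr(R)\qquad\text{for all } R\in(R_*,C).
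\end{equation*}
The lower bound is achieved by deterministic codes with two decoding times.
\end{theorem}

We prove one lemma for each side of \eqref{eq:bounds}.

\subsection{An Upper Bound}

The converse is a change of measure in the manner of Haroutunian \cite{Ha}. Kim,
Lapidoth, and Weissman \cite{KLW} use a related change of the noise law for
Gaussian feedback. With feedback, the test channel ordinarily cannot be matched to
the type of the inputs, because changing the channel changes the type. A test
channel from $\mc{V}$ changes neither the law of the type nor the law of $T$.

\begin{lemma}
\label{lem:converse}
If $0<R'<R$, then $\overline{E}(R)\leq\Etr(R')$.
\end{lemma}
\begin{proof}
Assume $\Etr(R')<\infty$. Consider codes with $M=\lceil e^{NR}\rceil$ and
$\E T\leq N$, along any sequence $N\to\infty$. Fix $\delta>0$ with
$(1+\delta)(R'+2\delta)<R$, and put $\ell\defeq\lfloor(1+\delta)N\rfloor$.
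Markov's inequality gives $\Pp(T\leq\ell)\geq\delta/(1+\delta)$. Hence for some
type $P_N$ the event
\begin{equation*}
\mc{A}\defeq\{T\leq\ell,\ X^\ell\text{ has type }P_N\}
\end{equation*}
has probability at least $\frac{\delta}{1+\delta}(\ell+1)^{-|\mc{X}|}$. Pass to a
subsequence along which $P_N\to P$. Choose $V\in\mc{V}$ with $I(P,V)\leq R'$ and
$D(V\Vert W|P)\leq\Etr(R')$. The distribution
$Q\defeq e^{-\delta}PV+(1-e^{-\delta})Q^*$ is positive and satisfies
$D(V_{Y|X}\Vert Q|P)\leq R'+\delta$.

Let $\Pp_V$ be the law obtained by running the same code over $V$. Since
$V(z|x)=W(z|x)$, the tuple $(\Theta,U,X^\ell,Z^\ell)$ has the same law under
$\Pp_V$ as under $\Pp$. This tuple determines $\mc{A}$, so
$\Pp_V(\mc{A})=\Pp(\mc{A})$. Let $\mc{B}$ be the part of $\mc{A}$ on which
\begin{equation*}
\sum_{i=1}^\ell\log\frac{V(Y_i|X_i)}{Q(Y_i)}\leq\ell(R'+2\delta)
\quad\text{and}\quad
\sum_{i=1}^\ell\log\frac{V(Y_i,Z_i|X_i)}{W(Y_i,Z_i|X_i)}\leq\ell(\Etr(R')+\delta).
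\end{equation*}
Under $\Pp_V$ the terms of both sums are bounded. On $\mc{A}$, their conditional
means given the past add up to $\ell D(V_{Y|X}\Vert Q|P_N)$ and
$\ell D(V\Vert W|P_N)$, respectively. By Azuma's inequality,
$\Pp_V(\mc{A}\setminus\mc{B})$ is exponentially small in $N$.

Next run the code over the channel $Q(y)V(z|x,y)$, with $V(z|x,y)$ chosen
arbitrarily where it is undefined. Now $Y^\ell$ is independent of $(\Theta,U)$. If
$T\leq\ell$ and there is no error, then $S\leq\ell$ and $\hat\Theta=\Theta$, and
over this channel that event has probability at most $1/M$. The first inequality
defining $\mc{B}$ bounds the likelihood ratio, so
\begin{equation*}
\Pp_V(\mc{B},\ \text{no error})\leq e^{\ell(R'+2\delta)}/M,
\end{equation*}
which is also exponentially small. For large $N$ we therefore have
$\Pp_V(\mc{B},\ \text{error})\geq\Pp(\mc{A})/2$. This event depends only on the
first $\ell$ channel uses. By the second inequality defining $\mc{B}$,
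\begin{equation*}
\Pp(\text{error})\geq\tfrac12\Pp(\mc{A})\,e^{-\ell(\Etr(R')+\delta)}.
\end{equation*}
Thus $\overline{E}(R)\leq(1+\delta)(\Etr(R')+\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{A Code with an Alarm Word}

The encoder watches the random walk $\sum_i\mu(X_i,Z_i)$. If the walk falls too
low, the encoder switches to an \emph{alarm word} for the rest of the block and
then retransmits. Rejecting a transmission by a special word goes back to
Kudryashov \cite{Ku}; see also \cite{BNZ}. We also use Forney's decision rule
\cite{Fo} and Gallager's device of replacing a constraint by an exponential weight
\cite[Section 7.3]{Ga}. The difficulty here is that the alarm may start at any
time, so the decoder may see too little of it to detect it. We show that a short
alarm does no harm, since the codeword was then sent for most of the block.

Fix $\rho\in(0,1]$, a centered $\mu$ with $|\mu|\leq\bar\mu$ for some $\bar\mu>0$,
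and input distributions $P$ and $P'$. Put $\lambda\defeq1/(1+\rho)$, so that
$\lambda\rho=1-\lambda$, and define
\begin{align*}
g(y)&\defeq\sum_xP(x)W_\mu(y|x)^\lambda,& A&\defeq\sum_yg(y)^{1+\rho},\\
u(y)&\defeq\sum_xP'(x)W(y|x)^{1-\lambda},& B&\defeq\sum_yg(y)u(y).
\end{align*}

\begin{lemma}
\label{lem:code}
Suppose the forward channel has a block code with $M$ words, length $k$, and
average error probability $\varepsilon_0$. For $n\geq1$ and $b>0$ put
\begin{equation*}
\beta\defeq n\,e^{b+\bar\mu}M^\rho\max\{A,B\}^n.
\end{equation*}
Then there is a deterministic code with $M$ messages and $S,T\in\{n,n+k\}$ whose
error probability is at most $\beta+\varepsilon_0$ and whose delay is at most
\begin{equation*}
n+k\big(\beta+e^{-b^2/(2n\bar\mu^2)}\big).
\end{equation*}
\end{lemma}
\begin{proof}
Take codewords $x^n(1),\ldots,x^n(M)$ and an alarm word $a^n$.

\emph{Encoder.} Given message $m$, send $x_1(m),x_2(m),\ldots$ up to and including
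time
\begin{equation*}
\tau\defeq\inf\Big\{t\leq n:\sum_{i=1}^t\mu(x_i(m),Z_i)<-b\Big\}.
\end{equation*}
If $\tau=\infty$, stop at $T=n$. Otherwise send $a_{\tau+1},\ldots,a_n$, then send
$m$ with the block code of length $k$, and stop at $T=n+k$.

\emph{Decoder.} For $\bm{y}\in\mc{Y}^n$ and $1\leq t\leq n$ define
\begin{equation*}
L_{m,t}(\bm{y})\defeq\prod_{i\leq t}W_\mu(y_i|x_i(m))\prod_{i>t}W(y_i|a_i),
\qquad
\Lambda_m(\bm{y})\defeq\sum_{m'\neq m}\sum_{t=1}^nL_{m',t}(\bm{y}).
\end{equation*}
The sets $\mc{D}_m\defeq\{\bm{y}:L_{m,n}(\bm{y})>\Lambda_m(\bm{y})\}$ are disjoint.
If $Y^n\in\mc{D}_m$, stop at $S=n$ and output $m$. If $Y^n$ lies in none of these
sets, wait until $S=n+k$ and decode the block code.

\emph{Error events.} Let
\begin{equation*}
\mc{E}_1\defeq\{\tau=\infty,\ Y^n\notin\mc{D}_\Theta\},\qquad
\mc{E}_2\defeq\{\tau\leq n,\ Y^n\in\mc{D}_m\text{ for some }m\neq\Theta\}.
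\end{equation*}
Outside $\mc{E}_1\cup\mc{E}_2$, either the decoder outputs $\Theta$ at time
$n\leq T$, or $S=T=n+k$ and the block code is used. The error probability is
therefore at most $\Pp(\mc{E}_1)+\Pp(\mc{E}_2)+\varepsilon_0$.

On $\{\tau=t\}$ the walk is at least $-b-\bar\mu$ at time $t$. On
$\{\tau=\infty\}$ it is at least $-b$ at time $n$. Put $c\defeq e^{b+\bar\mu}$.
Bound the indicator of each of these events by $c$ times the exponential of the
walk, and sum over the feedback symbols. This gives
\begin{align*}
\Pp(Y^n=\bm{y},\tau=t\,|\,\Theta=m)&\leq cL_{m,t}(\bm{y}),\\
\Pp(Y^n=\bm{y},\tau=\infty\,|\,\Theta=m)&\leq cL_{m,n}(\bm{y}).
\end{align*}
Group the terms of $\Pp(\mc{E}_2)$ by the decoded message. Then
\begin{align}
\Pp(\mc{E}_1)+\Pp(\mc{E}_2)
&\leq\frac cM\sum_m\Big(\sum_{\bm{y}\notin\mc{D}_m}L_{m,n}(\bm{y})
+\sum_{\bm{y}\in\mc{D}_m}\Lambda_m(\bm{y})\Big)\nonumber\\
&=\frac cM\sum_m\sum_{\bm{y}}\min\{L_{m,n}(\bm{y}),\Lambda_m(\bm{y})\}\nonumber\\
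&\leq\frac cM\sum_m\sum_{t=1}^n\sum_{\bm{y}}L_{m,n}(\bm{y})^\lambda
\Big(\sum_{m'\neq m}L_{m',t}(\bm{y})^\lambda\Big)^\rho.
\label{eq:gallager}
\end{align}
The last step uses $\min\{L,\Lambda\}\leq L^\lambda\Lambda^{\lambda\rho}$ and the
subadditivity of $s\mapsto s^\lambda$ and $s\mapsto s^\rho$.

\emph{Random selection.} Draw all symbols independently, those of the codewords
from $P$ and those of the alarm word from $P'$. The factor
$L_{m,n}(\bm{y})^\lambda$ depends only on $x^n(m)$ and has mean $\prod_ig(y_i)$.
The other factor in \eqref{eq:gallager} is independent of $x^n(m)$. By Jensen's
inequality, its conditional mean given $a^n$ is at most
\begin{equation*}
M^\rho\prod_{i\leq t}g(y_i)^\rho\prod_{i>t}W(y_i|a_i)^{1-\lambda}.
\end{equation*}
Averaging over $a^n$ and summing over $\bm{y}$, we find that \eqref{eq:gallager}
has mean at most
\begin{equation*}
cM^\rho\sum_{t=1}^nA^tB^{n-t}\leq\beta.
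\end{equation*}
Fix codewords and an alarm word for which \eqref{eq:gallager} is at most $\beta$.

\emph{Delay.} We have $\max\{S,T\}=n$ outside $\{\tau\leq n\}\cup\mc{E}_1$. Since
$\mu$ is centered, the walk is a martingale for every codeword. The maximal form
of Azuma's inequality gives $\Pp(\tau\leq n)\leq e^{-b^2/(2n\bar\mu^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in \eqref{eq:bounds} is Lemma~\ref{lem:converse}. For the lower
bound, fix $\rho\in(0,\rho_*]$ and $\eta>0$ with $F(\rho)-\rho R>\eta$; if there
are none, there is nothing to prove. By Lemma~\ref{lem:dual} we can choose $\mu$
and $P$ with $A\leq e^{-F(\rho)+\eta}$. Let $P'$ attain $E_0(1/\rho)$. Since
$1-\lambda=1/(1+1/\rho)$, H\"older's inequality gives
\begin{equation*}
B\leq\Big(\sum_yg(y)^{1+\rho}\Big)^\lambda\Big(\sum_yu(y)^{1+1/\rho}\Big)^{1-\lambda}
=A^\lambda e^{-(1-\lambda)E_0(1/\rho)}\leq e^{-F(\rho)+\eta},
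\end{equation*}
where the last step uses \eqref{eq:rhostar}. In words, a channel use spent on the
alarm word contributes at least as much to the exponent as one spent on the
codeword.

Apply Lemma~\ref{lem:code} with $M=\lceil e^{NR}\rceil$, $n=N-1$, $b=n^{2/3}$, and
$k=\kappa N$. There are block codes with $\varepsilon_0\leq Me^{-kE_0(1)}$
\cite[Section 5.6]{Ga}, so for a large integer $\kappa$ we may assume
$\varepsilon_0\leq e^{-NF(\rho)}$. For large $N$ the delay is at most $N$, and the
error probability is at most $e^{-N(F(\rho)-\rho R-\eta)+o(N)}$. Letting
$\eta\to0$ proves \eqref{eq:bounds}.

Now let $\sigma^2>0$. Lemma~\ref{lem:small} and the monotonicity of $F(\rho)/\rho$
show that
\begin{equation}
\label{eq:strict}
F(\rho)/\rho<C\qquad\text{for every }\rho>0.
\end{equation}
If $R>F(\rho_*)/\rho_*$, then $F(\rho)-\rho R<0$ for all $\rho\geq\rho_*$. Hence
$R_*\leq F(\rho_*)/\rho_*<C$.

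Finally let $R\in(R_*,C)$. There is a rate $R_1<R$ at which the supremum in
\eqref{eq:lagrange} is attained at some $\rho_1\leq\rho_*$. For $R'\geq R_1$ and
$\rho>\rho_*$,
\begin{equation*}
F(\rho)-\rho R'\leq F(\rho_1)-\rho_1R_1-\rho(R'-R_1)\leq F(\rho_1)-\rho_1R'.
\end{equation*}
So $\Etr(R')=\max_{\rho\leq\rho_*}(F(\rho)-\rho R')$ for all $R'\geq R_1$, and this
is continuous in $R'$. Let $R'\uparrow R$ in \eqref{eq:bounds}.
\end{proof}

\begin{corollary}
\label{cor:quadratic}
If $\sigma^2>0$, then as $R\uparrow C$,
\begin{equation*}
E(R)=\frac{(C-R)^2}{2\sigma^2}\,(1+o(1)).
\end{equation*}
\end{corollary}
\begin{proof}
Only those $\rho$ with $F(\rho)/\rho>R$ contribute to \eqref{eq:lagrange}. By
\eqref{eq:strict} and monotonicity, they tend to zero uniformly as $R\uparrow C$.
Now apply Lemma~\ref{lem:small}.
\end{proof}

\begin{remark}
The exponent does not depend on our convention that $T<S$ is an error. Suppose the
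decoder is told $T$ noiselessly and decides at that time, as with the termination
symbol of \cite{PPV}. Every code of Section~\ref{sec:intro} can be used in this
model. In the proof of Lemma~\ref{lem:converse} the bound $1/M$ merely becomes
$(\ell+1)/M$. So for $R\in(R_*,C)$ the reliability function is still $\Etr(R)$.
\end{remark}

In the next two examples, $h$ and $d$ denote binary entropy and divergence, and
$\bar s\defeq1-s$. Both channels are invariant under exchanging $0$ and $1$. The
inner minimum defining $F$ is concave in $P$ and its objective is convex in $V$,
so we may take $P$ uniform and $V$ symmetric.

\begin{example}{\bf Binary Symmetric Links}

Let the forward and feedback links have crossover probabilities $p,q\in(0,1/2)$.
Then $r\defeq p\bar q+\bar pq$ is the probability that $Z\neq X$. A symmetric
$V\in\mc{V}$ is described by the probabilities $\alpha_1$ and $\alpha_0$ of a
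forward crossover given $Z\neq X$ and given $Z=X$. Let $\delta_R<1/2$ solve
$h(\delta_R)=\log2-R$. For $R\in(R_*,C)$,
\begin{equation*}
E(R)=\min_{r\alpha_1+\bar r\alpha_0=\delta_R}
\Big(r\,d\big(\alpha_1\Vert p\bar q/r\big)+\bar r\,d\big(\alpha_0\Vert pq/\bar r\big)\Big),
\end{equation*}
and
\begin{equation*}
\sigma^2=\frac{q\bar q}{r\bar r}\cdot p\bar p\log^2\frac{\bar p}{p}.
\end{equation*}
The second factor is the dispersion of the forward channel, and the first lies
strictly between $0$ and $1$. Near capacity, therefore, every informative feedback
link beats the sphere-packing exponent, and every noisy one falls short of
Forney's exponent.

For $p=q=0.1$, numerical evaluation gives $C\approx0.531$ bit and
$R_*\approx0.325$ bit. At the rate of $1/3$ bit, $E(R)\approx0.047$, against a
sphere-packing exponent of about $0.025$.
\end{example}

\begin{example}{\bf Binary Erasure Links}

Let the forward link erase with probability $p\in(0,1)$, and let the feedback link
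replace $Y$ by the erasure symbol with probability $q\in(0,1)$. The encoder sees
its bit return with probability $s\defeq\bar p\bar q$. A symmetric $V\in\mc{V}$
can change only the fraction of forward erasures among the other channel uses.
With $r\defeq R/\log2$,
\begin{equation*}
\Etr(R)=\bar s\,d\big(\bar r/\bar s\,\Vert\,p/\bar s\big)
\qquad\text{for } s\leq r\leq\bar p.
\end{equation*}
Here $\sigma^2>0$, so this is the reliability function for $R\in(R_*,C)$.

Noiseless feedback permits error-free communication at capacity on this channel,
and \cite[Example 2]{NT} asks what becomes of this when the feedback is noisy. By
Lemma~\ref{lem:converse}, error-free communication is impossible above $s$ bits.
Every rate below $s$ is achievable, as follows. Send random linear combinations of
$k$ message bits. The decoder stops when the combinations it has received have
rank $k$. The encoder stops when those it has seen return have rank $k$. Then
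$S\leq T$, no error occurs, and $\E T\leq(k+2)/s$. The supremum of the error-free
rates is thus exactly $(1-p)(1-q)$ bits.
\end{example}

\section{Fixed Error Probability}
\label{sec:fixed}

The hidden dispersion also governs the second-order term.

\begin{theorem}
\label{thm:second}
For every channel and every $\varepsilon\in(0,1)$,
\begin{equation*}
\log M^*(N,\varepsilon)=\frac{NC}{1-\varepsilon}
-\sigma\sqrt{\frac{N\log N}{1-\varepsilon}}+o\big(\sqrt{N\log N}\big).
\end{equation*}
If $\sigma^2=0$, the remainder is $O(\log N)$, and $\underline{E}(R)\geq C-R$ for
all $R\in(0,C)$.
\end{theorem}

A term of this form, with the full dispersion in place of $\sigma^2$, arises for
codes with a single decoding time \cite{YKE}. Here the number of decoding times is
unrestricted. The converse for $\sigma^2>0$ is in Appendix~\ref{app:second}. For
$\sigma^2=0$ we use \cite[Theorem 4]{PPV}: with noiseless feedback and
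$\E S\leq N$, every code satisfies
$\log M\leq(NC+h(\varepsilon))/(1-\varepsilon)$. This applies because an encoder
that sees $Y$ can simulate $Z$.

For achievability we take the threshold decoder of \cite{PPV}. The encoder tracks
it through a conditional mean, as is done for first-passage times in \cite{BT}.

\begin{proof}[Proof of achievability]
Let $P$ achieve capacity with $\sigma^2(P)=\sigma^2$. Let $U$ contain $M$
independent infinite codewords with i.i.d. symbols of law $P$. Fix $\eta\in(0,1)$
and put
\begin{equation*}
n\defeq\frac{\log M}{C},\qquad\gamma\defeq\log M+\log n,\qquad
\Delta\defeq(1+\eta)\sigma\sqrt{n\log n}.
\end{equation*}
Define $I_t(m)\defeq\sum_{i\leq t}\imath(x_i(m),Y_i)$ and
$J_t\defeq\sum_{i\leq t}j(X_i,Z_i)$. The decoder stops when $\max_mI_t(m)$ first
reaches $\gamma$, or at time $\lceil2n\rceil$ if that comes earlier, and outputs a
maximizer. The encoder stops when $J_t$ first reaches $\gamma+\Delta$. We analyze
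these walks as if transmission never stopped, which changes nothing up to time
$T$.

The increments of $J_t$ are i.i.d. and bounded, with mean $C$. Wald's identity
gives $\E T\leq(\gamma+\Delta)/C+O(1)$. An error requires one of three events.
\begin{enumerate}
\item $I_t(m)\geq\gamma$ for some $t$ and some $m\neq\Theta$. For a wrong message,
$e^{I_t(m)}$ is a martingale of mean one. So this event has probability at most
$Me^{-\gamma}=1/n$.
\item $T>(1+\eta)n$. This has probability exponentially small in $n$.
\item $I_t(\Theta)-J_t<-\Delta$ for some $t\leq(1+\eta)n$. The increments of this
difference are i.i.d. and bounded, with mean zero and variance $\sigma^2$. If
$\sigma^2=0$, the event has probability zero. Otherwise Bernstein's maximal
inequality bounds its probability by
\begin{equation*}
\exp\Big(-\frac{\Delta^2}{2(1+\eta)n\sigma^2+O(\Delta)}\Big)=n^{-(1+\eta)/2+o(1)}.
\end{equation*}
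\end{enumerate}
The error probability $\delta$ is thus $o(n^{-1/2})$, and it is $O(1/n)$ if
$\sigma^2=0$. The delay is at most $\E T+\lceil2n\rceil\delta$.

Now use $U$ to make both terminals stop at time zero with probability
$\varepsilon-\delta$. The resulting code has error probability at most
$\varepsilon$ and delay at most
\begin{equation*}
(1-\varepsilon)(n+\Delta/C)+O(\log n+n\delta).
\end{equation*}
Solving for $\log M=nC$ and letting $\eta\to0$ gives the lower bounds on
$\log M^*$.

If $\sigma^2=0$, then $I_t(\Theta)=J_t$ almost surely. Take instead
$\gamma=NC-\max_{x,z}j(x,z)$ and $\Delta=0$, with no deadline for the decoder. Then
$S\leq T$ and $\E T\leq N$, and the error probability is at most $Me^{-\gamma}$.
Hence $\underline{E}(R)\geq C-R$.
\end{proof}

\section{Remarks}
\label{sec:remarks}

The gains of \cite{Bu,Fo,PPV} rest on the encoder knowing when the decoder is
done. With output feedback they survive, in order of magnitude, exactly when
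$\sigma^2=0$. Otherwise variable-length coding removes the part of the dispersion
that the encoder can see and leaves the rest. Above $R_*$, making the decoder
follow the encoder's decision has no further cost in the exponent.

We have not determined $E(R)$ below $R_*$, where Theorem~\ref{thm:main} gives only
bounds. Already for constant $Z$, the low-rate reliability function is a classical
open problem. We also do not know whether the condition in \eqref{eq:rhostar} marks
a true change of behavior or only a limit of our code. For $\sigma^2=0$ the
exponent lies between $C-R$ and Burnashev's, and we have not located it in general.

The converses use two features of the model: the feedback is uncoded, and the
encoder's stop is final. They do not apply to the schemes of
Example~\ref{eg:coded}, in which the decoder can signal that it is in trouble.

\appendices

\section{Proof of Lemma~\ref{lem:dual}}
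\label{app:dual}

Fix $P$, and let $V$ range over all channels that vanish wherever $W$ does. The
supremum of $-\E_V\mu(X,Z)$ over centered $\mu$ is zero if $V(z|x)=W(z|x)$ on the
support of $P$, and is infinite otherwise. By the minimax theorem, the inner
minimum in the definition of $F(\rho)$ equals
\begin{equation*}
\sup_\mu\ \min_V\big(D(V\Vert W|P)-\E_V\mu+\rho I(P,V)\big).
\end{equation*}
By the log-sum inequality, the minimum of the first two terms over $V(z|x,y)$ is
$D(V_{Y|X}\Vert W_\mu|P)$. Here the divergence from an unnormalized matrix is
defined by the usual formula. It remains to show, for $K=W_\mu$ and with $V$ now
ranging over channels from $\mc{X}$ to $\mc{Y}$, that
\begin{equation}
\label{eq:classical}
\max_P\min_V\big(D(V\Vert K|P)+\rho I(P,V)\big)=\max_P\Gamma(\rho,P,K).
\end{equation}
This is standard when $K$ is stochastic. We check that normalization is not
needed.

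Put $\lambda\defeq1/(1+\rho)$. For every distribution $Q$ on $\mc{Y}$,
\begin{equation}
\label{eq:combine}
D(V\Vert K|P)+\rho D(V\Vert Q|P)
=(1+\rho)\sum_{x,y}P(x)V(y|x)\log\frac{V(y|x)}{K(y|x)^\lambda Q(y)^{1-\lambda}}.
\end{equation}
Take $Q=PV$, so that $D(V\Vert Q|P)=I(P,V)$. By Jensen's inequality and then
H\"older's, \eqref{eq:combine} is at least
\begin{equation*}
-(1+\rho)\log\sum_yQ(y)^{1-\lambda}\sum_xP(x)K(y|x)^\lambda\geq\Gamma(\rho,P,K).
\end{equation*}
This proves one inequality in \eqref{eq:classical}.

For the other, let $P^*$ maximize $\Gamma(\rho,\cdot,K)$. Put
$g(y)\defeq\sum_xP^*(x)K(y|x)^\lambda$, $A\defeq\sum_yg(y)^{1+\rho}$, and
$Q\defeq g^{1+\rho}/A$. Differentiating $A$ in the direction of the point mass at
$x$ shows that $\sum_yK(y|x)^\lambda g(y)^\rho\geq A$ for every $x$. Hence
\begin{equation*}
c_x\defeq\sum_yK(y|x)^\lambda Q(y)^{1-\lambda}\geq A^\lambda.
\end{equation*}
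For $V(y|x)\defeq K(y|x)^\lambda Q(y)^{1-\lambda}/c_x$ and any $P$, the right-hand
side of \eqref{eq:combine} is
\begin{equation*}
-(1+\rho)\sum_xP(x)\log c_x\leq-\log A=\Gamma(\rho,P^*,K).
\end{equation*}
Since $I(P,V)\leq D(V\Vert Q|P)$, the proof is complete.

\section{Proof of the Converse in Theorem~\ref{thm:second}}
\label{app:second}

Let $\sigma^2>0$ and fix $\eta\in(0,1)$. Constants may depend on $W$,
$\varepsilon$, and $\eta$. Consider a code with $\E T\leq N$ and error probability
at most $\varepsilon$, and put $n\defeq(\log M)/C$. We may assume $n\geq N/2$, so
that $n$ is large. Set
\begin{equation*}
\ell\defeq\lceil2n\rceil,\qquad
\Delta\defeq(1-\eta)\sigma\sqrt{n\log n},\qquad
\Lambda\defeq\log M+\Delta.
\end{equation*}
We will show that
\begin{equation}
\label{eq:goal}
(1-\varepsilon)\Lambda\leq NC+O(\sqrt n).
\end{equation}
Solving for $\log M$ and letting $\eta\to0$ then gives the converse.

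\emph{Output distributions.} Call an input distribution $P$ \emph{good} if
$\sigma^2(P)>(1-\eta)\sigma^2$, and \emph{bad} otherwise. The bad distributions
form a compact set, and none of them achieves capacity. So there is $\zeta>0$ such
that $I(P,W)\leq C-2\zeta$ for every bad $P$. Put $Q_P\defeq Q^*$ for good $P$, and
$Q_P\defeq e^{-\zeta}PW+(1-e^{-\zeta})Q^*$ for bad $P$. Then
$D(W_{Y|X}\Vert Q_P|P)$ is at most $C$ for good $P$ and at most $C-\zeta$ for bad
$P$. Also $|\log(W(y|x)/Q_P(y))|$ is bounded by a constant $c_0$ whenever
$W(y|x)>0$.

On $\{T\leq\ell\}$ let $\hat P$ be the type of $X^T$, chosen as any fixed type if
$T=0$, and define
\begin{equation*}
H\defeq\sum_{i=1}^T\log\frac{W(Y_i|X_i)}{Q_{\hat P}(Y_i)},\qquad
\gamma\defeq\log M-(|\mc{X}|+3)\log n.
\end{equation*}
Fix a time $t\leq\ell$ and a type $P$. Over the channel $Q_P(y)W(z|x,y)$ the
sequence $Y^t$ is independent of $(\Theta,U)$, so the event
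$\{T=t,\ \hat P=P,\ \text{no error}\}$ has probability at most $1/M$. On this event
the likelihood ratio between $W$ and that channel is $e^H$. There are at most
$(\ell+1)^{|\mc{X}|+1}$ pairs $(t,P)$, so
\begin{equation}
\label{eq:spectrum}
\Pp(T\leq\ell,\ H\leq\gamma)
\leq\varepsilon+(\ell+1)^{|\mc{X}|+1}e^\gamma/M\leq\varepsilon+1/n.
\end{equation}

\emph{Conditioning on the encoder's view.} Let $\mc{F}$ be generated by
$(\Theta,U,Z^\ell)$. It determines $X^\ell$ and the events $\{T=t\}$ for
$t\leq\ell$. Given $\mc{F}$, the outputs $Y_1,\ldots,Y_\ell$ are independent with
laws $W(\cdot|X_i,Z_i)$. Put
\begin{equation*}
\pi\defeq\Pp(T\leq\ell,\ H\leq\gamma\,|\,\mc{F}).
\end{equation*}
Let $N_t(x,z)$ and $N_t(x)$ count occurrences up to time $t$, and define
\begin{equation*}
G\defeq\max_{t\leq\ell}\sum_{x,z}\big|N_t(x,z)-N_t(x)W(z|x)\big|,\qquad
\omega\defeq C\min\{T,\ell\}+c_0G.
\end{equation*}
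Each difference is a martingale with bounded increments. Doob's inequality gives
$\E G=O(\sqrt n)$, and Azuma's gives $\Pp(G>n^{2/3})\leq e^{-\Omega(n^{1/3})}$. On
$\{T\leq\ell\}$, the conditional mean $\bar H\defeq\E(H|\mc{F})$ satisfies
\begin{equation}
\label{eq:mean}
\bar H\leq TD(W_{Y|X}\Vert Q_{\hat P}|\hat P)+c_0G\leq
\begin{cases}
\omega&\text{if $\hat P$ is good},\\
\omega-\zeta T&\text{if $\hat P$ is bad}.
\end{cases}
\end{equation}

\emph{A pointwise inequality.} We claim that, for large $n$,
\begin{equation}
\label{eq:pointwise}
\omega+\Lambda\pi\geq\Lambda-1\qquad\text{on }\{G\leq n^{2/3}\}.
\end{equation}
This is clear if $\omega\geq\Lambda$. So assume $\omega<\Lambda$, which forces
$T<\ell$.

Suppose first that $\bar H\leq\log M-\sqrt n\log n$. Hoeffding's inequality gives
$1-\pi\leq e^{-\Omega(\log^2n)}$, and \eqref{eq:pointwise} follows.

Suppose instead that $\bar H>\log M-\sqrt n\log n$. By \eqref{eq:mean},
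\begin{equation}
\label{eq:close}
\Lambda-2\sqrt n\log n\leq\bar H\leq\omega<\Lambda.
\end{equation}
As $G\leq n^{2/3}$, this implies $T=(1+o(1))n$. The type $\hat P$ must be good,
since otherwise \eqref{eq:mean} would give $\bar H<\Lambda-\zeta T$, contradicting
\eqref{eq:close}. The conditional variance of $H$ is therefore
\begin{equation*}
s^2\defeq\sum_{x,z}N_T(x,z)v(x,z)\geq T\sigma^2(\hat P)-O(G)
\geq(1-\eta-o(1))\,n\sigma^2.
\end{equation*}
Moreover $\bar H-\gamma\leq\Delta+O(\log n)$. Let $\Phi$ be the standard normal
distribution function. The Berry--Esseen theorem for independent bounded summands
gives
\begin{equation*}
\pi\geq\Phi\Big(-\frac{\Delta+O(\log n)}{s}\Big)-O(n^{-1/2})
\geq n^{-(1-\eta)/2-o(1)}-O(n^{-1/2})\geq n^{-1/2+\eta/3}.
\end{equation*}
Thus $\Lambda\pi\geq2\sqrt n\log n$. Together with \eqref{eq:close}, this proves
\eqref{eq:pointwise}.

Finally take expectations. The left-hand side of \eqref{eq:pointwise} is always
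nonnegative. We have $\E\omega\leq NC+O(\sqrt n)$, and
$\E\pi\leq\varepsilon+1/n$ by \eqref{eq:spectrum}. Hence
\begin{equation*}
NC+O(\sqrt n)+\Lambda(\varepsilon+1/n)\geq(\Lambda-1)\big(1-e^{-\Omega(n^{1/3})}\big),
\end{equation*}
which gives \eqref{eq:goal}.

\end{document}
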